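\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\EFone}{\textup{EF1}}
\newcommand{\EFX}{\textup{EFX}}
\newcommand{\TS}{\textup{TS}}
\newcommand{\PO}{\textup{PO}}
\newcommand{\SO}{\textup{SO}}

\title{Nearly Lossless Fair Division of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide the vertices of a graph among $n$ agents who value a bundle by the number of edges leaving it. Hosseini, Pathak, and Zhou proved that, for $n\ge4$, some allocation is both envy-free up to one item (\EFone) and transfer stable (\TS). Transfer stability says that every vertex has fewer than half of its neighbors in its own bundle, and it secures only half of the optimal welfare. We replace one half by $O(1/n)$: there is an \EFone{} and \TS{} allocation, computable in polynomial time, in which every vertex has at most a $125/n$ fraction of its neighbors in its own bundle. The order $1/n$ is optimal, and the bound also holds with edge weights. For every $n\ge4$, we further extend the existence of \EFone{} and \TS{} allocations from graph cuts to all valuations that are submodular and posimodular, including all normalized symmetric submodular valuations. Finally, we show that \TS{} cannot be strengthened to Pareto optimality for any $n\ge4$, even on regular graphs.
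\end{abstract}

\section{Introduction}

Fair division asks how indivisible items can be shared without creating much envy or much waste. The classical guarantees assume that an extra item never hurts. This assumption fails when items interfere with one another, as when a new team member duplicates the expertise of those already present.

\emph{Cut-valuations} are a simple model of such interference. The items are the vertices of a graph, and a bundle is worth the number of edges with exactly one endpoint in it. An edge inside a bundle is wasted. Fairness is easy to obtain if waste is ignored, since giving everything to one agent leaves everybody with value zero. The question is how much waste fairness requires.

\citet{HPZ} answered this question for a local notion of efficiency. Their main theorem states that, for $n\ge4$ agents, an allocation that is envy-free up to one item (\EFone) and transfer stable (\TS) exists and can be found in polynomial time. They also showed that existence can fail for $n=3$. However, a \TS{} allocation may waste almost half of the edges when the number of agents is large (Example~\ref{ex:half}). Without any fairness requirement, the local search of \citet{Lovasz} wastes at most a $1/n$ fraction of the edges at each vertex. We show that, up to a constant factor, this is also achievable together with \EFone.

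\subsection{Our Contributions}

We strengthen the main theorem of \cite{HPZ} in its efficiency guarantee and in the valuations it covers. We also rule out two other natural strengthenings.

\paragraph{General graphs.}
Say that an allocation has \emph{loss at most $\theta$} if every vertex has at most a $\theta$ fraction of its edges inside its own bundle. For $n\ge3$, \TS{} is equivalent to loss below $1/2$. We prove that every edge-weighted graph has, for $n\ge4$, an \EFone{} and \TS{} allocation with loss at most $125/n$ (Theorem~\ref{thm:main}). The guaranteed fraction of the optimal social welfare therefore tends to $1$ as $n$ grows, where \TS{} alone gives $1/2$. No bound below $1/n$ on the loss is possible, even without fairness. We have not optimized the constant, and the bound $125/n$ improves on $1/2$ only for $n>250$.

The remaining inefficiency cannot be removed entirely. For every $n\ge4$, we construct an unweighted regular graph with no allocation that is \EFone{} and Pareto optimal (Theorem~\ref{thm:po}). With the cases $n=2,3$ from \cite{HPZ}, it follows that such allocations are guaranteed for two agents and for no larger number. Nor can \EFone{} be replaced by \EFX{}, a notion proposed for study in \cite{HPZ} (Proposition~\ref{prop:efx}).

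\paragraph{Beyond graphs.}
For every $n\ge4$, we show that \EFone{} and \TS{} allocations exist whenever the common valuation is submodular and \emph{posimodular} (Theorem~\ref{thm:posi}). This class contains hypergraph cuts and all other symmetric submodular functions. It also contains their sums with monotone submodular functions, such as a cut-value for diversity plus an additive score for skill. The theorem is false for submodular valuations in general, already for directed cuts (Proposition~\ref{prop:directed}).

\subsection{Related works}

\paragraph{Fair Division under Non-monotone Valuations}
\citet{BV} and \citet{BLV} obtained relaxations of \EFone{} and of equitability for broad non-monotone classes, with applications to graph cuts. \citet{HVSY} proved that equitability up to one item is attainable for all non-negative valuations, and for submodular valuations under which the grand bundle has non-negative value. Under identical valuations this gives a version of \EFone{}, but with no efficiency guarantee. The closest work to ours is \cite{HPZ}, and our proof of Theorem~\ref{thm:posi} refines the potential function used there.

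\paragraph{Fairness and Pareto Optimality}
\EFone{} and Pareto optimality were recently shown to be incompatible for two agents with different monotone submodular valuations \citep{CN,MS}. For identical monotone submodular valuations they are compatible \citep[Appendix~A]{CN}. Theorem~\ref{thm:po} shows that this positive result fails for every $n\ge4$ if monotonicity is replaced by symmetry.

\paragraph{Fair Division of Graphs}
Loss zero corresponds to the conflict constraints studied by \citet{HH}. \citet{Haviv} proved that a graph of maximum degree $\Delta\ge1$ has a conflict-free \EFone{} allocation for any identical monotone additive valuation when $n\ge3\Delta-1$. Taking the degrees as values gives \EFone{} with loss zero in that range. Our bound holds with no relation between $n$ and $\Delta$. Its proof combines a Lov\'asz-type local search with the theorem of \citet{Bilo} that identical monotone valuations admit connected \EFone{} allocations of a path.

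\section{Preliminaries}

There are $n$ agents, indexed by $[n]=\{1,\dots,n\}$, and a set $V$ of $m$ items. The agents share a valuation $v:2^V\to\mathbb R$ with $v(\emptyset)=0$. We write $S+o$ and $S-o$ for $S\cup\{o\}$ and $S\setminus\{o\}$. The \emph{marginal value} of $o$ for $S$ is
\[
\partial_S(o)=v(S+o)-v(S-o),
\]
whether or not $o\in S$. The item $o$ is a \emph{good} for $S$ if $\partial_S(o)>0$, and a \emph{chore} for $S$ otherwise.

\paragraph{Cut-Valuations.}
Let $G=(V,E)$ be a loopless undirected graph with positive edge weights $w$ of total weight $W$, and put $w(o,u)=0$ for non-adjacent $o,u$. Write $w(o,S)=\sum_{u\in S}w(o,u)$ and $\deg(o)=w(o,V)$. The cut-valuation is the weight of the edges leaving a set, so
\begin{equation}\label{eq:cut}
v(S)=\sum_{o\in S}\bigl(\deg(o)-w(o,S)\bigr),\qquad \partial_S(o)=\deg(o)-2w(o,S).
\end{equation}
The model of \cite{HPZ} is the case of unit weights. Isolated vertices affect no value and can be placed anywhere at the end, so we assume there are none.

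\paragraph{Posimodular Valuations.}
A valuation is \emph{submodular} if $v(S)+v(T)\ge v(S\cup T)+v(S\cap T)$ for all $S,T$. It is \emph{posimodular} (see \cite{NI}) if
\[
v(S)+v(T)\ge v(S\setminus T)+v(T\setminus S)\qquad\text{for all }S,T.
\]
Taking $S=T$ shows that a posimodular valuation is non-negative. Both properties are preserved under sums, and monotone non-decreasing valuations are posimodular. A submodular valuation that is \emph{symmetric}, meaning $v(S)=v(V\setminus S)$, is also posimodular: apply submodularity to $S$ and $V\setminus T$. Cut-valuations are symmetric and submodular.

\paragraph{Allocation.}
An allocation $A=(A_1,\dots,A_n)$ partitions all of $V$ into $n$ possibly empty bundles. We write $\mu(A)=\min_i v(A_i)$. A \emph{transfer} moves one item from its bundle to another bundle.

\paragraph{Fairness.}
An allocation is \textbf{envy-free up to one item} (\EFone) \citep{Lipton,Budish} if, whenever $v(A_j)>v(A_i)$, some $o\in A_j$ satisfies $v(A_j-o)\le v(A_i)$. Equivalently, every bundle $A_j$ worth more than $\mu(A)$ contains an item $o$ with $v(A_j-o)\le\mu(A)$.

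\paragraph{Efficiency.}
An allocation is \textbf{socially optimal} (\SO) if it maximizes the welfare $\sum_iv(A_i)$. It is \textbf{Pareto optimal} (\PO) if no allocation raises some agent's value without lowering another's. It is \textbf{transfer stable} (\TS) if no transfer does so.

Under a cut-valuation, $A$ has \textbf{loss at most $\theta$} if $w(o,A_i)\le\theta\deg(o)$ for all $i$ and all $o\in A_i$. By \eqref{eq:cut}, its welfare is then at least $(1-\theta)\,2W$, while no allocation has welfare above $2W$. The following link with \TS{} is observed in \cite{HPZ} for unit weights.

\begin{lemma}\label{lem:half}
Under a cut-valuation with $n\ge3$, an allocation is \TS{} if and only if $w(o,A_i)<\deg(o)/2$ for all $i$ and all $o\in A_i$.
\end{lemma}
\begin{proof}
If the condition holds, every transfer hurts the donor. If it fails for $o\in A_i$, then removing $o$ does not hurt agent $i$. One of the other bundles has $w(o,A_j)\le\deg(o)/4$, and it gains from receiving $o$.
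\end{proof}

\begin{example}[\TS{} may waste almost half of the edges]\label{ex:half}
Let $t$ be even and $n\ge2t$. Arrange $n$ cliques of size $t$ in a ring, and join consecutive cliques by $(t/2)$-regular bipartite graphs. Give one clique to each agent. All values are equal, and each vertex has $t-1$ neighbors inside its bundle and $t$ outside. The allocation is thus \EFone{} and \TS{}, and the algorithm of \cite{HPZ} leaves it unchanged. It cuts a $t/(2t-1)$ fraction of the edges. The graph is properly $n$-colorable, so an \SO{} allocation cuts all of them.
\end{example}

\section{General Graphs}

We first show that \EFone{} is compatible with vanishing loss, and then that it is incompatible with \PO.

\subsection{Loss $O(1/n)$: Existence}

\begin{theorem}[\EFone{} with loss $O(1/n)$]\label{thm:main}
For every edge-weighted graph and every $n\ge4$, there is an \EFone{} and \TS{} allocation with loss at most $125/n$. Its welfare is at least $1-125/n$ times the optimum. For integer weights it can be computed in time polynomial in $n$, $m$ and $W$, and hence in polynomial time for unweighted graphs.
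\end{theorem}

The order $1/n$ is optimal. In any allocation of $K_{n+1}$ two vertices share a bundle, and each of them has a $1/n$ fraction of its edges there.

\paragraph{Algorithm Description.}
Moving a vertex to reduce the loss can destroy \EFone{}, and moving one to restore \EFone{} can increase the loss. Algorithm~\ref{alg:main}, which handles $n\ge250$, separates the two tasks. It first arranges the vertices in a row of \emph{layers}. Each vertex has little weight to its own and the two neighboring layers, and each layer is too large to fit inside a fair bundle. The algorithm then cuts the row into intervals, attending to fairness alone. Each interval meets at most two layers, so its loss is small wherever the cuts fall. A few vertices of very large degree, called \emph{hubs}, would obstruct the first task and are set aside at the start.

\begin{algorithm}[htp]
\caption{Computing \EFone{} allocations with loss $O(1/n)$ when $m>n\ge250$}\label{alg:main}
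\begin{algorithmic}[1]
\STATE Find $\lambda>0$ with $\sum_{o\in V}\min\{\deg(o),\lambda\}=n\lambda$.
\STATE Call $o$ \emph{light} if $\deg(o)\le\lambda$, and \emph{heavy} otherwise.
\STATE Call a heavy vertex a \emph{hub} if its total weight to light vertices exceeds $\lambda$.
\STATE Give each hub to a separate agent. Let $U$ be the remaining vertices and $r$ the number of remaining agents.
\STATE Split $U$ into $k=\lfloor n/10\rfloor$ layers using Lemma~\ref{lem:layers}, and list $U$ layer by layer.
\STATE Cut the list into $r$ intervals using Lemma~\ref{lem:path}, and give one to each remaining agent.
\end{algorithmic}
\end{algorithm}

\paragraph{Building the Layers.}
Given sets $P_1,\dots,P_k$, put $P_0=P_{k+1}=\emptyset$ and $\overline P_i=P_{i-1}\cup P_i\cup P_{i+1}$. Given sizes $s_o$, put $s(S)=\sum_{o\in S}s_o$.

\begin{lemma}\label{lem:layers}
Let the elements of $U$ have sizes $0<s_o\le\lambda$, with total size $\sigma\ge5k\lambda$ for an integer $k\ge1$. Let $w'$ be symmetric non-negative weights with $w'(o,o)=0$ and $w'(o,U)\le s_o$ for all $o\in U$. Then $U$ has a partition $P_1,\dots,P_k$ such that
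\begin{enumerate}
\item[\textup{(i)}] $w'(o,\overline P_j)\le 12s_o/k$ for all $j$ and all $o\in P_j$;
\item[\textup{(ii)}] $s(P_i)>2\lambda$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a partition of $U$ into $k$ possibly empty layers, let $j(o)$ be the index of the layer containing $o$. Define
\[
\Pi=\sum_{\{o,u\}:\ |j(o)-j(u)|\le1}w'(o,u)\ +\ \frac9\sigma\sum_{\{o,u\}:\ j(o)=j(u)}s_os_u,
\]
where both sums run over unordered pairs of distinct elements. Moving $o$ to layer $i$ changes $\Pi$ by $c_i(o)-c_{j(o)}(o)$, where
\[
c_i(o)=w'(o,\overline P_i)+\frac9\sigma\, s_o\,s(P_i-o).
\]
Make such moves as long as they decrease $\Pi$. When none is left,
\begin{equation}\label{eq:stable}
c_{j(o)}(o)\le c_i(o)\qquad\text{for all }o\in U,\ i\in[k].
\end{equation}

Each element lies in at most three of the sets $\overline P_i$, so $\sum_ic_i(o)\le3s_o+9s_o$. Averaging \eqref{eq:stable} over $i$ gives $c_{j(o)}(o)\le12s_o/k$, which proves (i). Write $x_j=s(P_j)$. The same inequality gives $9(x_j-s_o)/\sigma\le12/k$ for $o\in P_j$, and therefore
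\begin{equation}\label{eq:upper}
x_j\le\lambda+\frac{4\sigma}{3k}\qquad\text{for all }j.
\end{equation}

For (ii), fix $i$ and sum \eqref{eq:stable} over all $o\in U$. By Cauchy--Schwarz and $s_o\le\lambda$, the left side satisfies
\[
\sum_oc_{j(o)}(o)\ge\frac9\sigma\Bigl(\sum_jx_j^2-\sum_os_o^2\Bigr)\ge\frac{9\sigma}k-9\lambda.
\]
By the symmetry of $w'$ and by \eqref{eq:upper}, the right side satisfies
\[
\sum_oc_i(o)\le\sum_{u\in\overline P_i}w'(u,U)+9x_i\le s(\overline P_i)+9x_i\le10x_i+2\lambda+\frac{8\sigma}{3k}.
\]
Hence $10x_i\ge\frac{19\sigma}{3k}-11\lambda\ge\frac{62}3\lambda>20\lambda$.
\end{proof}

\paragraph{Cutting the Row.}
The next lemma is essentially the theorem of \citet{Bilo} for identical valuations. We include a variant of their proof because we need to allow infinite values.

\begin{lemma}\label{lem:path}
Let at most $m$ items be arranged in a row. Let $\varphi$ assign a value in $[0,\infty]$ to every interval, with $\varphi(\emptyset)=0$ and $\varphi(J)\le\varphi(I)$ whenever $J\subseteq I$. For every $r\ge1$, the row can be cut into possibly empty intervals $I_1,\dots,I_r$ so that every non-empty $I_j$ has an end item $o$ with $\varphi(I_j-o)\le\min_i\varphi(I_i)$. Such intervals can be found in polynomial time, given access to $\varphi$.
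\end{lemma}

\begin{proof}
Start with any intervals, numbered from left to right, and proceed in phases. A phase fixes an index $i$ attaining the current minimum value $\mu$. It repeats the following step while $\varphi(I_i)=\mu$ and the step is possible. Choose a non-empty $I_j$, $j\ne i$, whose end item $o$ on the side of $I_i$ satisfies $\varphi(I_j-o)>\mu$. Pass $o$ to whichever of $I_{j-1},I_{j+1}$ lies in the direction of $I_i$.

The donor stays above $\mu$ and the recipient does not lose value. So no interval falls below $\mu$, and no interval above $\mu$ falls to $\mu$. Each step brings the index of one item closer to $i$, so a phase has at most $mr$ steps.

If a phase ends with $\varphi(I_i)=\mu$, the intervals have the required property; for $I_i$ itself this follows from monotonicity. Otherwise the minimum has increased, or fewer intervals attain it. Since $\varphi$ takes $O(m^2)$ values, there are $O(rm^2)$ phases.
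\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le n$, give each vertex to a different agent. If $4\le n<250$, apply Theorem~\ref{thm:posi}, whose proof is independent of this section. By Lemma~\ref{lem:half}, the resulting allocation has loss below $1/2<125/n$.

From now on let $m>n\ge250$. Put $k=\lfloor n/10\rfloor\ge25$ and $\theta=12/k$. Then
\[
\theta<\frac12\qquad\text{and}\qquad\theta\le\frac{120}{n-9}\le\frac{125}n.
\]
By Lemma~\ref{lem:half}, it suffices to show that Algorithm~\ref{alg:main} returns an \EFone{} allocation with loss at most $\theta$.

\medskip\noindent\textbf{Threshold and hubs.}
The continuous function $t\mapsto\sum_o\min\{\deg(o)/t,1\}$ equals $m>n$ for small $t>0$ and tends to $0$. Thus $\lambda$ exists. If there are $h$ heavy vertices, then
\begin{equation}\label{eq:light}
\sum_{o\text{ light}}\deg(o)=(n-h)\lambda.
\end{equation}
In particular $h\le n<m$. So a light vertex exists, and \eqref{eq:light} gives $h<n$.

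Let $b$ be the number of hubs. Clearly $b\le h$. Each hub has weight more than $\lambda$ to the light vertices, so \eqref{eq:light} gives $b\le n-h$. Hence $b\le n/2$, and $r=n-b\ge5k$.

\medskip\noindent\textbf{Layers.}
For $o\in U$ put $s_o=\min\{\deg(o),\lambda\}$, so that $\sigma=r\lambda\ge5k\lambda$. Obtain $w'$ from $w$ by restricting to $U$ and deleting all edges between two heavy vertices. Then $w'(o,U)\le s_o$ for every $o\in U$. This is immediate if $o$ is light, and it holds for heavy $o$ because $o$ is not a hub. Let $P_1,\dots,P_k$ be given by Lemma~\ref{lem:layers}.

Call a subset of $U$ \emph{safe} if it lies within two consecutive layers and contains at most one heavy vertex. Subsets of safe sets are safe. The weights $w$ and $w'$ agree inside a safe set $S$, so Lemma~\ref{lem:layers}(i) gives
\begin{equation}\label{eq:safe}
w(o,S)\le\theta\deg(o)\qquad\text{for all }o\in S.
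\end{equation}
Since $\theta<1/2$, \eqref{eq:cut} shows that $v$ is monotone on safe sets.

\medskip\noindent\textbf{Intervals.}
List $U$ in the order $P_1,\dots,P_k$, with any order inside each layer. For an interval $I$, let $\varphi(I)=v(I)$ if $I$ is safe, and $\varphi(I)=\infty$ otherwise. This function is monotone. Let $I_1,\dots,I_r$ be given by Lemma~\ref{lem:path}, and put $\mu=\min_i\varphi(I_i)$.

First, $\mu\le\lambda$. There are $h-b$ heavy vertices in $U$, so at least $r-(h-b)=n-h$ of the intervals contain none. By \eqref{eq:light}, one of these has total degree at most $\lambda$. By Lemma~\ref{lem:layers}(ii) it contains no whole layer, so it is safe. Its value is at most its total degree.

Second, \emph{an interval $J$ with $\varphi(J)\le\lambda$ contains no heavy vertex and no whole layer}. Such an interval is safe, so $v(S)\le\lambda$ for all $S\subseteq J$. This excludes a heavy vertex $u$, because $v(\{u\})=\deg(u)>\lambda$. A layer $P\subseteq J$ would therefore consist of light vertices. Then \eqref{eq:cut} and \eqref{eq:safe} would give $v(P)\ge(1-\theta)s(P)>\lambda$, a contradiction.

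Now consider a non-empty $I_j$, with an end item $o$ such that $\varphi(I_j-o)\le\mu\le\lambda$. Since $I_j-o$ has no heavy vertex, $I_j$ has at most one. If $I_j$ met three layers, then $I_j-o$ would contain the whole middle one, which is impossible. Thus every $I_j$ is safe.

It follows from \eqref{eq:safe} that the loss is at most $\theta$; hubs are singletons and lose nothing. It also follows that $\varphi(I_j)=v(I_j)$ for all $j$. Each hub is worth more than $\lambda\ge\mu$, so $\mu$ is the least value in the whole allocation. Every non-empty interval drops to at most $\mu$ when a suitable end item is removed, and a hub's bundle drops to $0$. The allocation is \EFone.

\medskip\noindent\textbf{Running time.}
Suppose the weights are integers. By \eqref{eq:light}, $\lambda$ can be found by sorting the degrees and trying each $h<n$. The number $L=(n-h)\lambda$ is an integer with $L\le2W$, and every $s_o$ is a multiple of $1/(n-h)$. Hence the potential $\Pi$ of Lemma~\ref{lem:layers} is a multiple of $1/((n-h)rL)$. Since $0\le\Pi\le5\sigma\le10W$, the local search makes at most $20n^2W^2$ moves. The last step takes polynomial time by Lemma~\ref{lem:path}.
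\end{proof}

\subsection{Pareto Optimality: Non-existence}

For three agents, \EFone{} is already incompatible with \TS{} \citep{HPZ}. With more agents that obstruction disappears, and one might expect \PO{} to become attainable as well. It does not.

\begin{theorem}[Non-existence of \EFone+\PO{} allocations]\label{thm:po}
For every $n\ge4$, there is a simple unweighted regular graph on $10n(n-2)+1$ vertices for which no \EFone{} allocation is \PO.
\end{theorem}

We build a graph with one allocation that narrowly violates \EFone{} and, up to renaming the agents, dominates every \EFone{} allocation.

\paragraph{The Construction.}
Put $t=n-2$, $a=10t$ and $\Delta=8t$. Take $n$ classes, in the order $X,Y,Z^1,\dots,Z^t$. Each has $a$ vertices indexed by $\mathbb Z_a$, written $x_i,y_i,z^j_i$. For a class $C$ preceding a class $C'$, join vertex $i$ of $C$ to the vertices $i-1,i,\dots,i+D-2$ of $C'$, where
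\[
D=\begin{cases}
4t&\text{for the pair }(X,Y),\\
4&\text{for the pairs }(X,Z^j)\text{ and }(Y,Z^j),\\
8&\text{for the pairs }(Z^j,Z^{j'}).
\end{cases}
\]
The graph is $\Delta$-regular, because $4t+4t=4+4+8(t-1)=\Delta$. We modify it in two ways.
\begin{enumerate}
\item Add a vertex $y^*$. For every $j\in[t]$ and $4j-3\le i\le4j$, replace the edge $x_iz^j_{i+2}$ by the edges $x_iy^*$ and $y^*z^j_{i+2}$.
\item Replace the edges $x_0z^1_2$ and $x_{-2}z^2_0$ by $x_0x_{-2}$ and $z^1_2z^2_0$.
\end{enumerate}
The two edges removed in the second step survive the first, and the two edges added were absent. The result is a simple $\Delta$-regular graph $G$ on $na+1$ vertices. With $Y^+=Y+y^*$, it has the following properties.
\begin{itemize}
\item[(a)] Vertices of different classes whose indices differ by at most one are adjacent.
\item[(b)] The sets $Y^+,Z^1,\dots,Z^t$ are independent, and $X$ contains exactly one edge.
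\item[(c)] Each vertex of $Y^+$ has exactly $\Delta/2$ neighbors in $X$, and $y^*$ has four in each $Z^j$.
\end{itemize}
If $e(S)$ is the number of edges inside $S$, then $v(S)=\Delta|S|-2e(S)$. In particular, all values are even.

\begin{claim}\label{cl:maximin}
Every allocation $A$ of $G$ has $\mu(A)\le a\Delta-2$.
\end{claim}

\begin{proof}
We first determine the independent sets $I$ of size $a$. By (a), the vertices of $I-y^*$ have distinct indices. These cover all of $\mathbb Z_a$ except at most one residue, so they form a run of consecutive residues. By (a) again, $I-y^*$ lies in a single class. If $y^*\notin I$, then $I$ is a whole class, and this class is not $X$. If $y^*\in I$, then $I$ misses just one vertex of that class, which must be $Y$ by (c). Thus $I$ is some $Z^j$ or a subset of $Y^+$.

Suppose that every bundle is worth at least $a\Delta$. Then every bundle has at least $a$ vertices. So $n-1=t+1$ bundles have exactly $a$ vertices, and these bundles are independent. At most one of them fits inside $Y^+$. They are therefore $Z^1,\dots,Z^t$ and $Y^+-y$ for some $y\in Y^+$. The last bundle is $X+y$. By (b) and (c), its value is $(a+1)\Delta-2(1+\Delta/2)=a\Delta-2$, a contradiction. The claim follows because values are even.
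\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:po}]
The allocation $B=(X,Z^1,\dots,Z^t,Y^+)$ has values
\[
\bigl(a\Delta-2,\ a\Delta,\ \dots,\ a\Delta,\ (a+1)\Delta\bigr).
\]
Let $A$ be \EFone, and number the agents so that $v(A_1)\le\dots\le v(A_n)$. Removing one vertex lowers a value by at most $\Delta$, so $v(A_n)\le v(A_1)+\Delta$. By Claim~\ref{cl:maximin},
\[
v(A_1)\le v(B_1)\qquad\text{and}\qquad v(A_n)\le(a+1)\Delta-2<v(B_n).
\]
If $v(A_{n-1})>a\Delta$, then two bundles have at least $a+1$ vertices each. Some other bundle then has at most $a-1$ vertices. This gives $v(A_1)\le(a-1)\Delta$, and hence $v(A_n)\le a\Delta$, a contradiction. So $v(A_i)\le a\Delta=v(B_i)$ for $1<i<n$, and $B$ Pareto dominates $A$.
\end{proof}

\section{Beyond Graphs}

The proof in \cite{HPZ} uses the fact that a vertex is a chore for at most two bundles. This fails for hypergraph cuts, where an item in a single hyperedge can be a chore for every bundle. Nevertheless, four agents still suffice.

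\begin{theorem}[\EFone+\TS{} for posimodular valuations]\label{thm:posi}
Let $n\ge4$, and let $v$ be submodular and posimodular. Then an \EFone{} and \TS{} allocation exists, and it can be chosen to maximize the least value over all allocations. If $v$ takes integer values at most $v_{\max}$, an \EFone{} and \TS{} allocation can be computed with value queries in time polynomial in $n$, $m$ and $v_{\max}$.
\end{theorem}

We begin with two consequences of the assumptions. Posimodularity applied to $S+o$ and $T+o$ gives
\begin{equation}\label{eq:pair}
\partial_S(o)+\partial_T(o)\ge0\qquad\text{for disjoint }S,T.
\end{equation}
Submodularity, applied one item at a time, gives
\begin{equation}\label{eq:chores}
v(S\cup T)\le v(S)\qquad\text{if every item of $T$ is a chore for $S$.}
\end{equation}
The first claim below extends the two-bundle case of \cite[Claim~1]{HPZ}. The second replaces the count of bundles for which an item is a chore, and it is the reason that four agents are needed.

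\begin{claim}\label{cl:two}
Let $X,Y,Z$ be pairwise disjoint. If every item of $Y\cup Z$ is a chore for $X$, then $v(Y)+v(Z)\le2v(X)$.
\end{claim}
\begin{proof}
By posimodularity and \eqref{eq:chores}, $v(Y)+v(Z)\le v(X\cup Y)+v(X\cup Z)\le2v(X)$.
\end{proof}

\begin{claim}\label{cl:three}
Let $X,Y,Z,Z'$ be pairwise disjoint. If every item of $Y$ is a chore for each of $X$, $Z$ and $Z'$, then $v(Y)\le v(X)$.
\end{claim}
\begin{proof}
By submodularity and \eqref{eq:chores},
\[
v(Y)+v(X\cup Y\cup Z)\le v(X\cup Y)+v(Z\cup Y)\le v(X)+v(Z).
\]
The same holds with $Z'$ in place of $Z$. Posimodularity gives
\[
v(Z)+v(Z')\le v(X\cup Y\cup Z)+v(X\cup Y\cup Z').
\]
Adding the three inequalities yields $2v(Y)\le2v(X)$.
\end{proof}

\paragraph{Algorithm Description.}
For an allocation $A$, write $\mu=\mu(A)$ and $M=\{i:v(A_i)=\mu\}$. Let $X$ be the bundle of the lowest-numbered agent in $M$. Call an agent \emph{special} if she is not in $M$ and all her items are chores for $X$. By Claim~\ref{cl:two}, at most one agent is special. Define
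\[
\Psi(A)=\Bigl(\mu,\ -|M|,\ -\sum_{i\in M}|A_i|,\ \sum_{i\text{ not special}}v(A_i),\ \sum_{i\in[n]}v(A_i)\Bigr).
\]
The first two coordinates form the potential of \cite{HPZ}. The algorithm starts from any allocation and performs transfers that increase $\Psi$ lexicographically, until there is none.

\begin{proof}[Proof of Theorem~\ref{thm:posi}]
The algorithm terminates because there are finitely many allocations. With integer values, $\Psi$ takes at most $n(m+1)(v_{\max}+1)(nv_{\max}+1)^2$ values, which gives the time bound. The least value never decreases. So if the initial allocation maximizes it, the final allocation does too.

Let $A$ be the final allocation. Call $o\in A_i$ \emph{spare} if $i\notin M$ and $v(A_i-o)>\mu$. We record two facts.
\begin{itemize}
\item[(1)] \emph{A spare item is a chore for every $A_p$ with $p\in M$.} Otherwise, transferring it to $p$ lifts $p$ above $\mu$ and keeps the donor above $\mu$. This increases $(\mu,-|M|)$.
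\item[(2)] \emph{Transferring a spare item $o$ to an agent $j\notin M$ with $\partial_{A_j}(o)\ge0$ changes neither the first three coordinates of $\Psi$ nor who is special.} Both agents involved stay above $\mu$, so $M$ and the bundles of its members are unchanged. By (1), $o$ is a chore for $X$. Hence every agent keeps exactly the same goods for $X$.
\end{itemize}

\noindent\textbf{The allocation is \TS.}
Suppose that transferring $o$ from $i$ to $j$ hurts neither agent and benefits at least one.

Let $i\in M$. If an agent of $M$ benefits, then $(\mu,-|M|)$ increases. Otherwise the beneficiary is $j\notin M$. Then $\mu$ and $M$ are unchanged, and the third coordinate increases. Both outcomes are impossible.

Let $i\notin M$, so that $o$ is spare. If $j\in M$, then $j$ does not benefit, by (1). This means $\partial_{A_j}(o)=0$ and $\partial_{A_i}(o)<0$, contradicting \eqref{eq:pair}. If $j\notin M$, then (2) applies. The fourth coordinate does not decrease and the fifth increases, which is again impossible.

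\medskip\noindent\textbf{The allocation is \EFone.}
Otherwise some agent $i\notin M$ holds a bundle $Y$ all of whose items are spare. By (1), $i$ is special. Since $n\ge4$, there are two further agents besides $i$ and the owner of $X$. We have $v(Y)>v(X)$, so Claim~\ref{cl:three} provides an item $o\in Y$ that is a good for the bundle of one of them, say $j$. By (1), $j\notin M$. Moreover, $j$ is not special, because $i$ is. By (2), transferring $o$ to $j$ preserves the first three coordinates and the special agent. The fourth coordinate counts $j$ but not $i$, so it increases. This is a contradiction.
\end{proof}

\section{Concluding Remarks}

Under cut-valuations, \EFone{} is compatible with the optimal order $1/n$ of loss at every vertex, but not with exact Pareto optimality once $n\ge3$. The best constant in Theorem~\ref{thm:main} lies between $1$ and $125$. A bound below $2/n$ would be a natural target, since at $n=4$ it coincides with \TS. Our running times are pseudo-polynomial for weighted graphs, and we do not know whether Theorem~\ref{thm:posi} has a polynomial-time algorithm for values given in binary. The best multiplicative approximation of \EFone{} that is compatible with \PO{}, asked for in \cite{HPZ}, also remains undetermined.

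\appendix

\section{Non-existence of EFX and TS for $n\ge4$}

An allocation is \EFX{} if, whenever $v(A_j)>v(A_i)$, we have $v(A_j-o)\le v(A_i)$ for every $o\in A_j$ that is a good for $A_j$. Variants that also constrain chores are only harder to satisfy.

\begin{proposition}\label{prop:efx}
For $n\ge4$, the disjoint union of $K_{n-1}$ and a single edge has no allocation that is \EFX{} and \TS.
\end{proposition}
\begin{proof}
Suppose $A$ is both. By Lemma~\ref{lem:half}, every vertex is a good for its own bundle, so $v$ is monotone on the subsets of each bundle. Some bundle contains no clique vertex and is worth at most $1$. If a bundle $A_j$ contained a clique vertex and a further vertex $o$, then $v(A_j)>v(A_j-o)\ge n-2>1$, violating \EFX. So the clique vertices are singletons, and the last bundle consists of both ends of the extra edge. This contradicts Lemma~\ref{lem:half}.
\end{proof}

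\section{Non-existence of EF1 and TS without Posimodularity}

The total weight of the arcs leaving a set in a directed graph is a non-negative submodular valuation.

\begin{proposition}\label{prop:directed}
For every $n\ge4$, there is a weighted directed graph whose cut-valuation admits no \EFone{} and \TS{} allocation.
\end{proposition}
\begin{proof}
Take $q=n-1$ \emph{centers} and $n$ \emph{leaves}. Add an arc of weight $1$ from every leaf to every center, and an arc of weight $q-1$ from every center to every leaf. A bundle with $c$ centers and $\ell$ leaves is worth $\ell(q-c)+(q-1)c(n-\ell)$. A leaf therefore has marginal value $q(1-c)$ for it. Some bundle has no center, so in a \TS{} allocation every leaf lies in a bundle without centers.

Suppose exactly one bundle has no center. It holds all the leaves and is still worth $q(n-1)=q^2$ after any removal. Every other bundle is a single center, worth $(q-1)n=q^2-1$. This violates \EFone.

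Suppose at least two bundles have no center. One of them is worth at most $qn/2$. Some other bundle holds at least two centers and no leaves. Both before and after any removal, it is worth at least $(q-1)n$, which exceeds $qn/2$ because $q\ge3$. This again violates \EFone.
\end{proof}

\end{document}
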